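# A sharp blow-up criterion for semilinear subdiffusion equations with general memory kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vergara and Zacher proved blow-up of large solutions of $\partial_t(k*[u-u_0])-\operatorname{div}(A\nabla u)=f(u)$ when $A$ is symmetric and independent of time, $f$ is convex, and $\int^\infty du/f<\infty$. We show that the exact condition is
$$\int^\infty\frac{du}{u\,\phi^{-1}\big(f(u)/u-\lambda_*\big)}<\infty ,$$
where $\phi(\lambda)=\lambda\hat k(\lambda)$ and $\lambda_*$ is the principal Dirichlet eigenvalue. This condition is sufficient for every kernel of type $\mathcal{PC}$, and we characterize the kernels for which it is necessary. They include all convex kernels. We also prove necessary and sufficient criteria for non-convex $f$ and measurable, non-symmetric, time-dependent $A$, and we find the exact stability threshold of the zero solution.

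## 1. Introduction

### 1.1 Setting

Let $\Omega\subset\mathbb R^N$ be a bounded domain; no boundary regularity is assumed. We study
$$\partial_t\big(k*[u-u_0]\big)-\operatorname{div}\big(A(t,x)\nabla u\big)=f(u)\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,\qquad t>0, \tag{1}$$
under the hypotheses of [VZ]:

* **($\mathcal{PC}$)** $k\in L_{1,loc}(\mathbb R_+)$ is nonnegative and nonincreasing, and $k*l=1$ a.e. for some $l\in L_{1,loc}(\mathbb R_+)$.
* **($\mathcal H$)** $A\in L_\infty((0,T)\times\Omega;\mathbb R^{N\times N})$ for all $T$, and $A\xi\cdot\xi\ge\nu|\xi|^2$ for some $\nu>0$.

Unless stated otherwise, $f:\mathbb R\to\mathbb R$ is locally Lipschitz, $f(0)\ge0$, and $0\le u_0\in L_\infty(\Omega)$.

By [VZ, Theorem 4.1], (1) has a unique maximal weak solution $u\ge0$ on an interval $(0,t_*)$. It belongs to $L_\infty((0,T)\times\Omega)\cap L_2(0,T;H_0^1(\Omega))$ for $T<t_*$. If $t_*<\infty$, then $u$ is unbounded, and we say that it *blows up*.

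### 1.2 Known results

Vergara and Zacher [VZ, Theorem 6.2] proved blow-up for large data if $A=A(x)$ is symmetric, $f$ is convex and eventually positive, and Osgood's condition $\int^\infty du/f<\infty$ holds. To my knowledge this is still the best general result for kernels of type $\mathcal{PC}$.

Later work treats particular kernels and sources of at least power growth. Huang, Liu and Yamamoto [HLY] prove blow-up, with lifespan bounds, for the Caputo derivative, regular time-independent operators with drift, and convex $f\ge cu^p$, $p>1$. Yuan and Zegeling [YZ] treat $f=u^p$ on $\mathbb R^N$ for a family of variable-order kernels.

An exact criterion is known for the *scalar* Caputo equation of order $\alpha$ with positive nondecreasing $f$. Blow-up occurs if and only if
$$\int^\infty\Big(\frac u{f(u)}\Big)^{1/\alpha}\frac{du}u<\infty. \tag{2}$$
See Brunner and Yang [BY] and Feng, Li, Liu and Xu [FLLX, §3.2]. Integrals of this type go back to Gripenberg [G]; see also [MO] for scalar Volterra equations.

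For the Caputo kernel, convex $f$ and time-independent $A$, Kaplan's method [K] transfers (2) to the PDE, so I do not regard that special case as new. The new results concern general kernels, rough time-dependent coefficients, and non-convex sources.

### 1.3 New results

Put $k_\infty=\lim_{t\to\infty}k(t)$, $\mu=-dk$, and
$$\phi(\lambda)=\lambda\int_0^\infty e^{-\lambda s}k(s)\,ds=k_\infty+\int_{(0,\infty)}(1-e^{-\lambda s})\,\mu(ds).$$
Condition ($\mathcal{PC}$) forces $k(0+)=\infty$. Hence $\phi$ is a smooth, concave, strictly increasing bijection $(0,\infty)\to(k_\infty,\infty)$, and $\phi'(\infty)=0$. Define
$$g(u)=\frac{f(u)}u,\qquad \tau(y)=\frac1{\phi^{-1}(\max\{y,\phi(1)\})},$$
$$J(\sigma)=\int_1^\infty\tau\big(g(u)-\sigma\big)\frac{du}u,\qquad I(c)=\int_1^\infty\tau\big(c\,g(u)\big)\frac{du}u .$$
We use two conditions:

* **(S)** $g(u)$ is nondecreasing for large $u$, and $g(u)\to\infty$.
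* **(L)** $\displaystyle\int_1^\infty\lambda^{-2}\log^+\frac1{\phi'(\lambda)}\,d\lambda<\infty$.

Every convex $f$ with $g\to\infty$ satisfies (S), because $uf'-f$ is nondecreasing and must become positive. Condition (L) holds if $k$ is convex near $0$. It also holds if $k(t)\ge(\log\frac1t)^\varepsilon$ near $0$ for some $\varepsilon>0$. It fails for certain lacunary kernels. These three facts are proved in Section 8.

If $A=A(x)$, let $\lambda_*>0$ be the principal Dirichlet eigenvalue of $\mathcal L=-\operatorname{div}(A\nabla\cdot)$. Let $\psi>0$ be the principal eigenfunction of the adjoint, with $\int\psi=1$ (see §2.3).

**Theorem 1 (exact criterion).** *Let $A=A(x)$, not necessarily symmetric.*

(a) *Assume (S) and $J(\lambda_*)<\infty$. For each $T>0$ there is $M$ such that $t_*\le T$ whenever $\int u_0\psi\ge M$.*

(b) *Assume (S), (L) and $J(\lambda_*)=\infty$. Then $t_*=\infty$ for every $u_0$.*

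(c) *If (L) fails, the convex function $f(u)=\lambda_*u+\int_0^u\phi$ $(u\ge0)$ satisfies (S) and $J(\lambda_*)=\infty$, and yet the conclusion of (a) holds.*

Thus $J(\lambda_*)<\infty$ characterizes blow-up in the class (S) if and only if the kernel satisfies (L).

For time-dependent coefficients, let $A_0$ be the essential supremum of the operator norm of $A$ on $(0,1)\times\Omega$. Let $\lambda_1$ and $\eta>0$ be the first Dirichlet eigenvalue and eigenfunction of $-\Delta$ on $\Omega$, with $\int\eta^2=1$.

**Theorem 2 (time-dependent coefficients).** *Let $A$ satisfy only ($\mathcal H$), assume (S), and put $\Lambda=3A_0^2\lambda_1/\nu$.*

(a) *If $J(\Lambda)<\infty$, then for each $T>0$ there is $M$ such that $t_*\le T$ whenever $\int\eta^2\log(1+u_0)\ge M$.*

(b) *If (L) holds and $J(0)=\infty$, then every solution is global.*

(c) *If $\liminf_{\lambda\to\infty}\lambda\phi'(\lambda)>0$, then some solution blows up if and only if $J(0)<\infty$.*

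**Theorem 3 (monotone sources).** *Let $A$ satisfy only ($\mathcal H$), and let $f$ be positive and nondecreasing for large $u$. There is $c_0=c_0(N,\nu,A_0)>0$ with the following properties.*

(a) *If $I(c_0)<\infty$, then for each ball $B\subset\Omega$ and each $T>0$ there is $M$ such that $t_*\le T$ whenever $u_0\ge M$ on $B$.*

(b) *If $I(12)=\infty$, then every solution is global.*

(c) *If $\phi(K\lambda)\ge2\phi(\lambda)$ for some $K$ and all large $\lambda$, then some solution blows up if and only if $I(1)<\infty$.*

**Theorem 4 (stability threshold).** *Let $A=A(x)$ and $f(0)=0$, and suppose $f'(0)$ exists. Allow data of either sign. The zero solution is stable in $L_\infty$ if $f'(0)<\lambda_*+k_\infty$, and unstable if $f'(0)>\lambda_*+k_\infty$.*

Here $k_\infty=1/\|l\|_{L_1(\mathbb R_+)}$, since $\hat l=1/\phi$. Theorems 5.1 and 5.2 of [VZ] identify the threshold only when $A$ is symmetric and $k_\infty=0$.

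The function $\tau$ is nonincreasing, and $\phi(1/\tau(y))\ge y$, with equality for $y\ge\phi(1)$. Since $\phi(\lambda)/\lambda$ is nonincreasing,
$$\tau(y)\le\phi(1)/y\quad(y>0),\qquad \tau(2y)\le\tfrac12\tau(y)\quad(y\ge\phi(1)). \tag{3}$$
So Osgood's condition implies the integral condition in part (a) of each of Theorems 1–3, for every kernel.

### 1.4 Examples

The formulas for $f$ are meant for large $u$.

1. **Caputo derivative**, $\phi=\lambda^\alpha$. By Theorem 3, (2) is necessary and sufficient for every $A(t,x)$ and every eventually positive, nondecreasing $f$. For $f=u(\log u)^p$, blow-up occurs if and only if $p>\alpha$. Osgood's condition requires $p>1$.

2. **Distributed order**, $k=\int_0^1 t^{\beta-1}\Gamma(\beta)^{-1}d\beta$. Here $\phi=(\lambda-1)/\log\lambda$ and $\phi^{-1}(y)\sim y\log y$. For $f=u\log u\,(\log\log u)^p$ and every $A(t,x)$, blow-up occurs if and only if $p>0$.

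3. **The kernel** $k=\int_0^\infty e^{-st}(1+s)^{-1}ds$. Here $\phi=\lambda\log\lambda/(\lambda-1)$ and $\phi^{-1}(y)\sim e^y$. For $f=p\,u\log\log u$ with $p>0$ and every $A(t,x)$, Theorem 2 gives blow-up if and only if $p>1$.

4. **Dependence on the domain.** The function $\phi=\log(1+\log(1+\lambda))$ is an unbounded complete Bernstein function with $\phi(\lambda)/\lambda\to0$. It therefore comes from a completely monotone pair $(k,l)\in\mathcal{PC}$ [SSV, Ch. 7]. For the eventually convex source $f=u(p+\log\log\log u)$,
$$\phi^{-1}(g(u)-\lambda_*)\sim e^{-1}(\log u)^{\exp(p-\lambda_*)}.$$
By Theorem 1, blow-up occurs if and only if $p>\lambda_*$. For $A=I$ and $p>0$, the equation thus has blow-up on large balls, while *all* solutions are global on small balls.

## 2. Tools

Throughout, $T<t_*$, and inequalities between measurable functions hold almost everywhere.

### 2.1 Differential inequalities

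We use the time regularization of [Z], as presented in [VZ, §2 and Lemma 3.1]. For $\gamma\ge0$ define $s_\gamma$ and $l_\gamma$ by
$$s_\gamma+\gamma\, l*s_\gamma=1,\qquad l_\gamma+\gamma\, l*l_\gamma=l .$$
Both are nonnegative, and $s_\gamma=k*l_\gamma=1-\gamma(1*l_\gamma)$. With $h_n=nl_n$ one has $k*h_n=ns_n$, and $h_n*v\to v$ in $L_p$ for $v\in L_p$, $1\le p<\infty$.

Since $s_\gamma$ is nonincreasing,
$$(1-e^{-1})s_\gamma(1/\lambda)\le\lambda\hat s_\gamma(\lambda)=\frac{\phi(\lambda)}{\phi(\lambda)+\gamma}.$$
Hence
$$s_\gamma(t)\le2\phi(1/t)/\gamma\qquad(\gamma>0). \tag{4}$$

For $z\in L_\infty(0,T)$ with an assigned *initial value* $z_0$, put $D_nz=\partial_t(k*h_n*[z-z_0])$. Explicitly,
$$D_nz(t)=n\int_0^th_n(t-s)\big(z(t)-z(s)\big)\,ds+ns_n(t)\big(z(t)-z_0\big). \tag{5}$$
The weights in (5) are nonnegative, so inequalities between increments pass to $D_n$. In particular $D_n\Phi(z)\le\Phi'(z)D_nz$ for convex $\Phi$, where $\Phi'$ is a subgradient and $\Phi(z)$ has initial value $\Phi(z_0)$.

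For $b\in L_1(0,T)$ we write $Dz\le b$ if $(D_nz-b)_+\to0$ in $L_1(0,T)$, and similarly $Dz\ge b$. If $z\in C^1[0,T]$, then
$$Dz:=\partial_t(k*[z-z_0])=(z(0)-z_0)k+k*z'$$
is integrable and $D_nz=h_n*Dz\to Dz$, so the notation is consistent. We allow $z_0\ne z(0)$. For example, since $k$ is nonincreasing, the function $e^{\lambda t}$ *with initial value $0$* satisfies
$$De^{\lambda t}=k(t)+\lambda\int_0^tk(s)e^{\lambda(t-s)}ds\ge\phi(\lambda)e^{\lambda t}\qquad(\lambda>0). \tag{6}$$

The regularized form of (1) states that, for a.e. $t$ and all $\zeta\in H^1_0(\Omega)$,
$$\int\zeta D_nu=\int\Big(\zeta\,h_n*f(u)-\big(h_n*[A\nabla u]\big)\cdot\nabla\zeta\Big).$$
Consequently, for every $\zeta\in L_2(0,T;H_0^1(\Omega))$,
$$\int_\Omega\zeta\,D_nu\,dx\longrightarrow\int_\Omega\big(\zeta f(u)-A\nabla u\cdot\nabla\zeta\big)\,dx\quad\text{in }L_1(0,T). \tag{7}$$

**Lemma 5.** *If $Dz\le b$ and $\gamma\ge0$, then $z\le s_\gamma z_0+l_\gamma*(b+\gamma z)$. If $z\ge0$, $z_0=0$ and $Dz\le Cz$, then $z=0$.*

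*Proof.* We have
$$l_\gamma*D_nz=\partial_t\big(s_\gamma*h_n*[z-z_0]\big)=h_n*\big([z-z_0]-\gamma\, l_\gamma*[z-z_0]\big).$$
Letting $n\to\infty$ and using $l_\gamma\ge0$ gives the first claim. For the second, $\gamma=0$ gives $z\le C\,l*z$. Choose $\lambda$ with $C\int_0^Te^{-\lambda s}l(s)\,ds<1$ and take the supremum of $e^{-\lambda t}z(t)$. ∎

### 2.2 Comparison

The next lemma does not use the sign of $u$.

**Lemma 6.** *Let $0\le\vartheta\in H^1(\Omega)\cap L_\infty(\Omega)$ satisfy $-\operatorname{div}(A\nabla\vartheta)=\beta\vartheta$ weakly in $\Omega$ for a.e. $t$. Let $0\le Z\in C^1[0,T]$ have initial value $Z_0$, put $U=Z\vartheta$, and let $0\le t_0<T$. Suppose that*
$$u_0\le Z_0\vartheta,\qquad u\le U\ \text{ for }t<t_0,\qquad \vartheta\,DZ+\beta U\ge f(U)\ \text{ for }t_0<t<T.$$
*Then $u\le U$ on $(0,T)\times\Omega$.*

*Proof.* Since $U\ge0$, the function $v=(u-U)_+$ lies in $L_2(0,T;H_0^1)$. Put $z=\frac12\int v^2$, so that $z_0=0$. By (5), $D_nz\le\int v\,(D_nu-\vartheta D_nZ)$. By (7),
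$$Dz\le\int v\big(f(u)-\vartheta\,DZ-\beta U\big)-\int A\nabla v\cdot\nabla v .$$
The right side vanishes for $t<t_0$. For $t>t_0$ it is at most $\int v(f(u)-f(U))\le Cz$. Apply Lemma 5. ∎

### 2.3 Elliptic facts

Let $A=A(x)$. The operator $\mathcal L^{-1}$ is compact and positivity preserving on $L_2(\Omega)$. For a ball $B\Subset\Omega$, the weak Harnack inequality [GT, Theorem 8.18] gives $\mathcal L^{-1}\chi_B\ge c\chi_B$ with $c>0$. So the spectral radius of $\mathcal L^{-1}$ is positive; we denote it by $1/\lambda_*$.

The Krein–Rutman theorem and the weak Harnack inequality give $0<\psi\in H_0^1$ with $\int\psi=1$ and
$$\int A\nabla v\cdot\nabla\psi=\lambda_*\int v\psi\qquad(v\in H_0^1).$$

For $0\le\beta<\lambda_*$ put $\vartheta_\beta=\sum_{j\ge0}\beta^j\mathcal L^{-j}1$. This barrier is also used in [VZ, §3]. It satisfies $\vartheta_\beta-1\in H_0^1$ and
$$-\operatorname{div}(A\nabla\vartheta_\beta)=\beta\vartheta_\beta,\qquad 1\le\vartheta_\beta\le C(\lambda_*-\beta)^{-d}, \tag{8}$$
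with $C,d\ge1$ independent of $\beta$. Indeed, $1/\lambda_*$ is a pole of the resolvent of the compact operator $\mathcal L^{-1}$, which gives the upper bound in $L_2$. The global estimate [GT, Theorem 8.15], applied to $(\mathcal L-\beta)(\vartheta_\beta-1)=\beta$, then gives $\|\vartheta_\beta\|_\infty\le C(1+\|\vartheta_\beta\|_2)$.

For time-dependent $A$ we use a different tool. Let $\omega\subset\Omega$ be a domain. Let $\lambda_1(\omega)<\lambda_2(\omega)$ be the first two Dirichlet eigenvalues of $-\Delta$ on $\omega$. Let $\eta_\omega\in H_0^1(\omega)\cap L_\infty$ be the positive first eigenfunction, with $\int\eta_\omega^2=1$, extended by zero. Set
$$c_\omega=\tfrac\nu2\big(\lambda_2(\omega)-\lambda_1(\omega)\big),\qquad C_\omega=2A_0^2\lambda_1(\omega)/\nu .$$

**Lemma 7.** *Let $w\in H^1(\Omega)\cap L_\infty(\Omega)$ and $\bar w=\int\eta_\omega^2w$. For a.e. $t\in(0,1)$,*
$$\int\Big(\eta_\omega^2A\nabla w\cdot\nabla w-2|\eta_\omega A\nabla w\cdot\nabla\eta_\omega|\Big)\ge c_\omega\int\eta_\omega^2(w-\bar w)^2-C_\omega .$$

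*Proof.* By Young's inequality the left side is at least $\frac\nu2\int\eta_\omega^2|\nabla w|^2-C_\omega$. The function $v=\eta_\omega(w-\bar w)\in H_0^1(\omega)$ is orthogonal to $\eta_\omega$. Testing the equation for $\eta_\omega$ with $\eta_\omega(w-\bar w)^2$ gives
$$\int\eta_\omega^2|\nabla w|^2=\int|\nabla v|^2-\lambda_1(\omega)\int v^2\ge\big(\lambda_2(\omega)-\lambda_1(\omega)\big)\int v^2. \qquad∎$$

## 3. Reduction to an ordinary differential equation

The following lemma replaces the memory operator by a first-order ODE without losing any constant inside $\phi^{-1}$. Examples 3 and 4 show why this matters.

**Lemma 8.** *Let $R>0$, and let $H:[R,\infty)\to(k_\infty,\infty)$ be continuous and nondecreasing. Put*
$$\rho=\phi^{-1}\circ H,\qquad F(y)=\int_R^yH,\qquad Q(y)=\int_R^y\rho .$$
*Let $Y\in L_\infty(0,T)$ have initial value $Y_0>R$. Suppose $DY\ge b$, where $b\in L_1(0,T)$ is bounded below and $b\ge F(Y)$ on $\{Y\ge R\}$.*

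*Then the solution of $y'=Q(y)$, $y(0)=Y_0$, exists on $[0,T]$, and $Y\ge y$. If $Y_0\ge2R$, then*
$$T<\int_{Y_0}^\infty\frac{dy}{Q(y)}\le2\int_{Y_0/2}^\infty\frac{du}{u\,\phi^{-1}(H(u))}. \tag{9}$$

*Proof.* We have $Q\in C^1$, $Q(R)=0$, and $Q>0$ on $(R,\infty)$. So $y$ exists and increases on $(-\infty,T_y)$, where $T_y=\int_{Y_0}^\infty dy/Q$. Moreover $y(-\infty)=R$ and $y(T_y-)=\infty$.

The derivative $v=y'>0$ satisfies $v(-\infty)=0$ and $v'=\rho(y)v>0$. Fix $t<T_y$ and put $\lambda=\rho(y(t))$. Since $\rho(y(\cdot))$ is nondecreasing, $v(t-s)\ge v(t)e^{-\lambda s}$ for $s\ge0$. Thus, for every $\ell\in(0,\infty]$,
$$\int_0^\ell v'(t-s)\,ds=v(t)-v(t-\ell)\le v(t)\int_0^\ell\lambda e^{-\lambda s}ds .$$
Each superlevel set of $k$ is an interval with left endpoint $0$. Integrating over the levels gives
$$\int_0^\infty k(s)v'(t-s)\,ds\le\phi(\lambda)v(t)=H(y(t))\,y'(t).$$
Now integrate in time from $-\infty$. By Tonelli's theorem, $\int_0^\infty k(s)v(t-s)\,ds\le F(y(t))$. In particular,
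$$Dy=k*y'\le F(y)\quad\text{on }(0,T_y).$$

Let $T'<\min\{T,T_y\}$ and $z=(y-Y)_+$, with $z_0=0$. By (5),
$$Dz\le\chi_{\{y>Y\}}\big(F(y)-b\big)\quad\text{on }(0,T').$$
Where $R\le Y<y$, the right side is at most $F(y)-F(Y)\le Cz$. Where $Y<R$, it is bounded above while $z\ge Y_0-R>0$, so it is again at most $Cz$. Lemma 5 gives $Y\ge y$.

Since $Y$ is bounded, $T<T_y$. Finally, $Q(y)\ge\frac y2\rho(\frac y2)$ for $y\ge2R$, which gives (9). ∎

## 4. Proof of Theorem 1

### 4.1 Part (a)

We prove the conclusion of (a) under the following weaker hypothesis. There are $R\ge1$, $C_0\ge0$ and a continuous nondecreasing $H:[R,\infty)\to[\phi(1),\infty)$ such that
$$f(u)-\lambda_*u\ge\tilde F(u):=-C_0+\int_R^{\max\{u,R\}}H\quad(u\ge0),\qquad\int_R^\infty\tau(H(u))\frac{du}u<\infty. \tag{10}$$
Under the assumptions of (a), this holds with $H=g-\lambda_*$ and $R$ large, since $uH(u)\ge\int_R^uH$ for $u\ge R$.

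Suppose $t_*>T$, and put $Y=\int u\psi$ and $Y_0=\int u_0\psi$. The function $\tilde F$ is convex. By (7) and Jensen's inequality,
$$DY\ge\int\big(f(u)-\lambda_*u\big)\psi\ge\tilde F(Y).$$
Choose $R_1\ge R$ with $\tilde F(R_1)=0$, and apply Lemma 8 with $R_1$ in place of $R$. The right side of (9) tends to $0$ as $Y_0\to\infty$. This is a contradiction for large $Y_0$. ∎

*Remark.* The sign of $u$ was used only to bound $f(u)-\lambda_*u$ from below where $u\le R$. In the setting of [VZ, Theorem 6.2], where $f$ is convex on a half-line $(\alpha_0,\infty)$, this bound is automatic. So the argument contains that theorem, also when $f(0)<0$.

### 4.2 A dyadic form of the conditions

Assume (S), and let $g$ be nondecreasing on $[R,\infty)$, with $R\ge1$. Fix $\sigma\ge0$. For large $m$ define
$$p_m=\phi(2^m),\qquad a_m=\max\{u\ge R:\ g(u)-\sigma\le p_m\}.$$
Then $a_m\uparrow\infty$. On $(a_{m-1},a_m]$ we have $2^{-m}\le\tau(g-\sigma)\le2^{1-m}$. Therefore
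$$J(\sigma)=\infty\iff\sum_m2^{-m}\log\frac{a_m}{a_{m-1}}=\infty\iff\sum_m2^{-m}\log a_m=\infty. \tag{11}$$
The second equivalence follows by writing $\log a_m$ as a telescoping sum and interchanging the summations. Since $\phi'$ is decreasing,
$$\text{(L)}\iff\sum_m2^{-m}\log^+\frac1{\phi'(2^m)}<\infty. \tag{12}$$

### 4.3 Part (b)

Take $\sigma=\lambda_*$, and let $C,d$ be as in (8). Define
$$\varepsilon_m=\min\Big\{1,\lambda_*,\frac{p_{m+1}-p_m}2\Big\},\qquad K_m=1+\frac{p_m}{\varepsilon_m},\qquad B_m=C\varepsilon_m^{-d}(1+K_m).$$
Concavity gives $p_{m+1}-p_m\ge2^m\phi'(2^{m+1})$ and $p_m\le2^m\phi(1)$. Hence
$$0\le\log B_m\le C'\Big(m+\log^+\frac1{\phi'(2^{m+1})}\Big),$$
and $\sum2^{-m}\log B_m<\infty$ by (12).

Choose $m_0$ with $a_{m_0}\ge\|u_0\|_\infty$. Put $t_{m_0}=0$ and
$$t_m=t_{m-1}+2^{-m-1}\Big(\log\frac{a_m}{a_{m-1}}-\log B_m\Big)_+\qquad(m>m_0).$$
By (11), $t_m\to\infty$. It therefore suffices to prove
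$$u\le a_m\quad\text{for }0<t<\min\{t_m,t_*\}. \tag{13}$$

For $m=m_0$ the claim is empty. Assume it for $m-1$. We may suppose $t_{m-1}<\min\{t_m,t_*\}$. Let $\beta=\sigma-\varepsilon_m$ and
$$Z(t)=a_{m-1}\Big(1+K_me^{2^{m+1}(t-t_{m-1})}\Big),\qquad Z_0=a_{m-1},\qquad U=Z\vartheta_\beta .$$
Then $u_0\le Z_0\vartheta_\beta$, and $u\le U$ for $t<t_{m-1}$.

For $t\ge t_{m-1}$ we have $Z-Z_0\ge K_mZ_0$. So (6) gives
$$DZ\ge p_{m+1}(Z-Z_0)\ge(p_m+2\varepsilon_m)(Z-Z_0)\ge(p_m+\varepsilon_m)Z .$$
For $t_{m-1}<t<t_m$, (8) gives
$$a_{m-1}\le U\le a_{m-1}B_me^{2^{m+1}(t-t_{m-1})}\le a_m .$$
On this interval, therefore,
$$\vartheta_\beta DZ+\beta U\ge(p_m+\sigma)U\ge g(U)U=f(U).$$
Lemma 6 gives $u\le U\le a_m$ for $t_{m-1}<t<\min\{t_m,t_*\}$. This proves (13). ∎

### 4.4 Part (c)

The function $h(u)=g(u)-\lambda_*=\frac1u\int_0^u\phi$ increases to infinity, so (S) holds. Also (10) holds with $H=\phi$, $R=1$ and $C_0=0$, because $\tau(\phi(u))=1/u$ for $u\ge1$. So the conclusion of (a) holds.

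It remains to show $J(\lambda_*)=\infty$. Let $c=\phi(2)-\phi(1)>0$. For $u\ge2$,
$$\phi(u)-h(u)=\frac1u\int_0^u\big(\phi(u)-\phi(s)\big)ds\ge\frac cu .$$
Put $b_m=(c/\phi'(2^m))^{1/2}$, which tends to infinity. For large $m$, concavity gives
$$h(b_m)\le\phi(2^m)+b_m\phi'(2^m)-c/b_m=p_m .$$
Hence $a_m\ge b_m$. If (L) fails, then $\sum2^{-m}\log b_m=\infty$ by (12), and so $J(\lambda_*)=\infty$ by (11). ∎

## 5. Proof of Theorem 2

**(a)** Kaplan's weighted mean is no longer available. We use a weighted geometric mean instead, together with Moser's logarithmic test function [M].

We may assume $T\le1$. Suppose $t_*>T$, and put
$$w=\log(1+u),\qquad W=\int\eta^2w,\qquad Y=e^W,\qquad\zeta=\frac{Y\eta^2}{1+u}.$$
Initial values are defined by the same formulas with $u_0$. By Jensen's inequality,
$$\int\zeta(t)\big(u(t)-u(s)\big)=Y(t)\Big(1-\int\eta^2e^{w(s)-w(t)}\Big)\le Y(t)-Y(s).$$
The same holds with $u_0,Y_0$ in place of $u(s),Y(s)$. So (5) gives $D_nY\ge\int\zeta D_nu$. Moreover,
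$$-A\nabla u\cdot\nabla\zeta=Y\big(\eta^2A\nabla w\cdot\nabla w-2\eta A\nabla w\cdot\nabla\eta\big).$$
By (7) and Lemma 7,
$$DY\ge b:=Y\Big(\int\eta^2E\,dx-C_\Omega\Big),\qquad E=\frac{f(u)}{1+u}+c_\Omega(w-W)^2 .$$
The function $b$ is bounded on $(0,T)$.

Put $G(W)=\min\{g(e^{W/3}),W^{3/2}\}$. We bound $E$ pointwise when $W$ exceeds a constant independent of $u_0$.

* Where $w\le W/2$, we have $E\ge-C+c_\Omega W^2/4\ge G(W)$, since $f$ is bounded below on $[0,\infty)$.
* Where $w>W/2$, we have $u\ge e^{W/3}$, and so $E\ge g(u)(1-e^{-w})\ge G(W)-W^{3/2}e^{-W/2}$.

Let $H(y)=G(\log y)-\Lambda$. Since $\Lambda>C_\Omega$, there is $R$, independent of $u_0$, such that $H$ is nondecreasing and at least $\phi(1)$ on $[R,\infty)$, and
$$b\ge YH(Y)\ge\int_R^YH\quad\text{on }\{Y\ge R\}.$$
By (3),
$$\int_R^\infty\tau(H(y))\frac{dy}y\le3J(\Lambda)+\int_0^\infty\tau(W^{3/2}-\Lambda)\,dW<\infty .$$
Thus (9) fails for large $Y_0$, a contradiction.

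**(b)** Repeat §4.3 with $\sigma=0$ and $\varepsilon_m=\min\{1,(p_{m+1}-p_m)/2\}$. Use $\vartheta\equiv1$, $\beta=0$ and $C=d=1$. This choice is admissible in Lemma 6 for every $A(t,x)$. The argument needs only $\beta\ge\sigma-\varepsilon_m$ and $1\le\vartheta\le C\varepsilon_m^{-d}$, and both hold.

**(c)** There is $c>0$ with $\lambda\phi'(\lambda)\ge c$ on $[1,\infty)$. This implies (L). It also shows that $\log\tau$ is Lipschitz with constant $1/c$. Hence $J(\Lambda)\le e^{\Lambda/c}J(0)$, and (c) follows from (a) and (b). ∎

## 6. Proof of Theorem 3

As in the scalar arguments of [BY, FLLX], we estimate the time needed to pass between successive levels. For large $j$, monotonicity of $f$ gives
$$\tfrac12g(2^j)\le g(u)\le2g(2^{j+1})\qquad(2^j\le u\le2^{j+1}).$$
Hence
$$I(c)<\infty\ \Rightarrow\ \sum_j\tau\big(2c\,g(2^j)\big)<\infty,\qquad I(12)=\infty\ \Rightarrow\ \sum_j\tau\big(6g(2^j)\big)=\infty. \tag{14}$$

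### 6.1 Part (a)

We may assume $T\le1$. Suppose $t_*>T$. Choose $C_0\ge0$ with $f\ge-C_0$ on $[0,\infty)$.

Let $B_r$ be the ball of radius $r$ concentric with $B$. Write $\eta_r=\eta_{B_r}$, and let $P_r$ be the probability measure $\eta_r^2\,dx$. Define $\delta=\delta(N)\in(0,\frac13]$ by
$$3\delta=\inf_{1/2\le r\le2}\int\min\{\eta_1^2,\eta_r^2\}.$$
By scaling, for every measurable set $S$,
$$P_r(S^c)\le\delta\ \text{ and }\ \tfrac12\le r'/r\le2\quad\Longrightarrow\quad P_{r'}(S)\ge2\delta. \tag{15}$$

**Step 1: a logarithmic estimate.** Let $B_r\subset B$ and $\gamma=r^{-2}$. Let $a>0$ be such that $C_0/a\le\gamma$ and $f$ is positive and nondecreasing on $[a,\infty)$. For $\kappa>3$ and $u\ge0$ define
$$\Phi(u)=\Psi\big(e^{-\kappa}(1+u/a)\big),\qquad\Psi(s)=\begin{cases}s-1-\log s,&0<s\le1,\\0,&s\ge1.\end{cases}$$
Then $\Phi$ is convex, and $\Phi'$ is Lipschitz and piecewise $C^1$. Direct computation gives
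$$0\le\Phi\le\kappa,\qquad-\frac1a\le\Phi'\le0,\qquad\Phi''\ge(\Phi')^2,\qquad\Phi\ge\kappa-3\ \text{ on }[0,2a].$$
Distinguishing $s\ge\frac12$ from $s<\frac12$, we also see that for each $u\ge0$,
$$\Phi(u)\le1\quad\text{or}\quad|\Phi'(u)|\ge e^{-\kappa}/a. \tag{16}$$

Put $z(t)=\int\Phi(u(t))\,dP_r\in[0,\kappa]$ and $z_0=\int\Phi(u_0)\,dP_r$. By Chebyshev's inequality,
$$P_r\big(u(t)<2a\big)\le z(t)/(\kappa-3). \tag{17}$$

Take $\zeta=\eta_r^2\Phi'(u)$ and $w=\Phi(u)$. Then $D_nz\le\int\zeta D_nu$ by (5). Since $\Phi''\ge(\Phi')^2$,
$$A\nabla u\cdot\nabla\zeta\ge\eta_r^2A\nabla w\cdot\nabla w+2\eta_rA\nabla w\cdot\nabla\eta_r .$$
Also $\Phi'(u)f(u)\le\gamma-|\Phi'(u)|f(a)\chi_{\{u\ge a\}}$. So (7) and Lemma 7 give
$$Dz\le C_1\gamma-\int_{\{u\ge a\}}\Big(|\Phi'(u)|f(a)+c_1\gamma\big(\Phi(u)-z\big)^2\Big)dP_r . \tag{18}$$
Here $c_1\gamma=c_{B_r}$ and $C_1\gamma=C_{B_r}+\gamma$. By scaling, $c_1$ and $C_1$ depend only on $N,\nu,A_0$. In particular they do not depend on $\kappa$.

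**Step 2: doubling the level.** Fix
$$C_2=C_1+1+\frac1{8\delta c_1},\qquad\kappa=3+\frac{C_2+1}\delta,\qquad K=c_1\kappa^2e^\kappa,\qquad c_0=\frac1{4\kappa K}.$$

*Claim.* In the setting of Step 1, suppose that $g(a)\ge K\gamma$, that $\gamma\ge2\kappa\phi(1)$, and that $P_r(u(t)\ge a)\ge2\delta$ for $t_0<t<T$. Then
$$P_r\big(u(t)<2a\big)\le\delta\quad\text{for }\ t_0+\tau\Big(\frac\gamma{2\kappa}\Big)<t<T. \tag{19}$$

By (16) and $z\le\kappa$, the integrand in (18) is at least $c_1\gamma(z-1)_+^2$. For $t>t_0$ the right side of (18) is therefore at most
$$\gamma\big(C_1-2\delta c_1(z-1)_+^2\big)\le\gamma(C_2-z).$$
For $t<t_0$ it is at most $C_1\gamma\le\gamma(C_2+\kappa-z)$. Apply Lemma 5, using $\gamma l_\gamma=-s_\gamma'$. For $t>t_0$ this gives
$$z(t)\le\kappa s_\gamma(t)+\big(\gamma l_\gamma*[C_2+\kappa\chi_{(0,t_0)}]\big)(t)\le C_2+\kappa s_\gamma(t-t_0).$$
By (4), the last term is at most $1$ once $t-t_0\ge\tau(\gamma/(2\kappa))$. Now (17) proves the claim.

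**Step 3: choosing the radii.** Put $q_j=2c_0\,g(2^j)$. By (14), $\sum\tau(q_j)<\infty$, so $q_j\to\infty$. Since $q_j$ may oscillate, we regularize it. For a large $j_0$ and $j\ge j_0$ set
$$\tilde q_j=\min_{i\ge j_0}2^{|i-j|}q_i,\qquad\gamma_j=2\kappa\tilde q_j,\qquad r_j=\gamma_j^{-1/2}.$$
Then $\min_{i\ge j_0}q_i\le\tilde q_j\le q_j$ and $\frac12\le\tilde q_{j+1}/\tilde q_j\le2$. In particular $g(2^j)\ge K\gamma_j$ and $\frac12\le r_{j+1}/r_j\le2$. By (3),
$$\sum_{j\ge j_0}\tau(\tilde q_j)\le\sum_{i,j\ge j_0}2^{-|i-j|}\tau(q_i)\le3\sum_{i\ge j_0}\tau(q_i).$$
Fix $j_0$ so large that this sum is less than $T/2$ and $f$ is positive and nondecreasing on $[2^{j_0},\infty)$. Require also that, for all $j\ge j_0$,
$$B_{r_j}\subset B,\qquad\tilde q_j\ge\phi(1),\qquad C_02^{-j}\le\gamma_j .$$

**Step 4: iteration.** Put $t_{j_0}=0$ and $t_{j+1}=t_j+\tau(\tilde q_j)$, so that $t_j<T/2$ for all $j$. We show that, for $M$ large and all $j\ge j_0$,
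$$P_{r_j}\big(u(t)\ge2^j\big)\ge2\delta\quad\text{for }t_j<t<T. \tag{20}$$

For $j=j_0$, apply Step 1 with $a=2^{j_0}$, $r=r_{j_0}$, and with $\kappa$ replaced by
$$\kappa'=3+C_1\gamma_{j_0}\|l\|_{L_1(0,1)}/\delta .$$
If $u_0\ge M:=2^{j_0}e^{\kappa'}$ on $B$, then $z_0=0$. By (18), $Dz\le C_1\gamma_{j_0}$, so Lemma 5 gives $z\le C_1\gamma_{j_0}\|l\|_{L_1(0,1)}$. By (17), the probability in (20) is at least $1-\delta\ge2\delta$.

The passage from $j$ to $j+1$ is (19) followed by (15).

Thus $u$ is unbounded on $(T/2,T)\times\Omega$, which contradicts $t_*>T$. ∎

### 6.2 Parts (b) and (c)

Choose $j_0$ such that $u_0\le2^{j_0}$ and $f$ is positive and nondecreasing on $[2^{j_0},\infty)$. Put $t_{j_0}=0$ and $t_j=t_{j-1}+\tau(6g(2^j))$. By (14), $t_j\to\infty$.

Suppose $u\le2^{j-1}$ for $t<t_{j-1}$, where $t_{j-1}<t_*$. Let $\lambda=1/(t_j-t_{j-1})$ and
$$Z=2^{j-1}\big(1+e^{\lambda(t-t_j)}\big),\qquad Z_0=2^{j-1}.$$
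On $(t_{j-1},t_j)$ we have $2^{j-1}\le Z\le2^j$, and (6) gives
$$DZ\ge2^{j-1}e^{-1}\phi(\lambda)\ge\tfrac3ef(2^j)\ge f(Z).$$
Lemma 6 with $\vartheta=1$ and $\beta=0$ gives $u\le2^j$ for $t<\min\{t_j,t_*\}$. Part (b) follows by induction.

Under the hypothesis of (c), $\tau(y)\le C\tau(2y)$ for all $y\ge0$. So the finiteness of $I(c)$ does not depend on $c>0$, and (c) follows from (a) and (b). ∎

## 7. Proof of Theorem 4

**Stability.** Let $f'(0)<\lambda_*+k_\infty$. Choose $\beta\in[0,\lambda_*)$ and $K>1$ with
$$q:=\beta+(1-1/K)k_\infty>f'(0).$$
Put $\delta=\|u_0\|_\infty$, $Z\equiv K\delta$, $Z_0=\delta$ and $U=Z\vartheta_\beta$. Then $DZ=(K-1)\delta k\ge(1-1/K)k_\infty Z$. For small $\delta$ it follows that
$$\vartheta_\beta DZ+\beta U\ge qU\ge f(U).$$
Apply Lemma 6 to $u$, and to $-u$ with the source $-f(-\,\cdot)$. We obtain $|u|\le K\|\vartheta_\beta\|_\infty\delta$. In particular $t_*=\infty$, and zero is stable.

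**Instability.** Let $f'(0)>\lambda_*+k_\infty$. Choose $p>k_\infty$ and $\varepsilon>0$ with $f(u)\ge(\lambda_*+p)u$ on $[0,\varepsilon]$. If zero were stable, some constant datum $u_0=\delta>0$ would give a global solution with $0\le u\le\varepsilon$.

Then $Y=\int u\psi$ satisfies $DY\ge pY$. Lemma 8 with $H\equiv p$ and $R=\delta/2$ gives
$$Y(t)\ge\tfrac\delta2\big(1+e^{\phi^{-1}(p)t}\big),$$
which contradicts $Y\le\varepsilon$. ∎

## 8. On condition (L)

Recall that $\phi'(\lambda)=\int se^{-\lambda s}\mu(ds)$.

**Convex kernels.** If $k$ is convex near $0$, then $-k'\ge c>0$ near $0$. Hence $\phi'(\lambda)\ge c'\lambda^{-2}$ for $\lambda\ge1$, and (L) holds.

**Kernels with $k(t)\ge(\log\frac1t)^\varepsilon$ near $0$.** For small $t$, put $t'=\exp(-t^{-2/\varepsilon})<t$. Monotonicity and local integrability give $k(t)\le C/t$. So $k(t')\ge t^{-2}\ge k(t)+1$, and $\mu([t',t])\ge1$. Hence $\phi'(\lambda)\ge t'e^{-\lambda t}$.

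Taking $t=\lambda^{-\varepsilon/(2+\varepsilon)}$ gives $\log(1/\phi'(\lambda))\le2\lambda^{2/(2+\varepsilon)}$ for large $\lambda$. So (L) holds.

**A kernel violating (L).** Let $\xi_1=1$ and $\xi_{n+1}=\exp(-\exp(\xi_n^{-2}))$. Put
$$\mu(ds)=\sum_n\xi_n^{-1}\chi_{(\xi_n,2\xi_n)}(s)\,ds,\qquad k(t)=\mu((t,\infty)).$$
Then $k$ is nonnegative, nonincreasing and integrable. The measure $\mu$ is infinite and absolutely continuous, so the subordinator with Laplace exponent $\phi$ has absolutely continuous marginals [S, Theorem 27.7]. Its potential measure therefore has a locally integrable density $l$, with $\hat l=1/\phi$. Thus $k*l=1$ a.e., and $k$ is of type $\mathcal{PC}$.

For $1\le\lambda\le\exp(\xi_n^{-2})$,
$$\phi'(\lambda)\le2\sum_j\xi_je^{-\lambda\xi_j}\le C\big(e^{-\lambda\xi_n}+\xi_{n+1}\big)\le2Ce^{-\lambda\xi_n},$$
with $C\ge1$ independent of $n$. The integral in (L) is therefore at least $\xi_n^{-1}-\log(2C)$ for every $n$, so it diverges. Hence Theorem 1(c) is not vacuous.

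**What is left open.** For kernels violating (L), the condition $J(\lambda_*)<\infty$ is sufficient but not necessary, and we give no exact replacement. For time-dependent $A$ and kernels as weakly singular as in Example 4, Theorem 2 leaves a gap between $J(\Lambda)<\infty$ and $J(0)=\infty$. That example shows that any exact criterion in this range must depend on $A$ and $\Omega$.
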